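\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\modt}{{\rm mod}(2)}
\newcommand{\mres}{\mathbin{\llcorner}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Span}{span}

\title[An Entropy Proof of the $L^2$ Curvature Bound]{An Entropy Proof of the $L^2$ Curvature Bound for Area-Minimizing Currents Mod(2)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lihn's interior $L^2$ estimate for the second fundamental form of an area-minimizing current modulo $2$, in all dimensions and codimensions. The estimate follows from one differential inequality for the entropy of the curvature measure under the ambient heat flow. No annular decomposition, Reifenberg theorem or estimate on the singular set is needed.
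\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the curvature of $\modt$ area-minimizing currents in Euclidean space. Its purpose is to give a simpler proof of the following theorem of Lihn \cite[Theorem 1.1]{Lihn}.

\begin{thm}\label{thm:main}
Given integers $n\geq 2$, $m\geq 1$ and a number $\Lambda>0$, there is $C=C(n,m,\Lambda)$ with the following property. Every $n$-dimensional area-minimizing current $\modt$ $M$ in $B_8\subset\R^{n+m}$ with $\partial M\mres B_8=0$ and $|M|(B_8)\leq\Lambda$ satisfies
\begin{equation}
\int_{B_1}|A_M|^2\,d|M|\leq C,
\end{equation}
where $A_M$ denotes the second fundamental form at regular points and is zero elsewhere.
\end{thm}

Integral curvature estimates for stable minimal hypersurfaces go back to Schoen, Simon and Yau \cite{SSY}. In higher codimension, Liu \cite{Liu} showed that the mass of an area-minimizing integral current does not control $\int|A_M|^2$. He noted that for $\modt$ minimizers the volume estimates of Naber and Valtorta \cite{NV} give a weak $L^2$ bound, and asked whether this is sharp. Theorem~\ref{thm:main} shows that it is not.

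The proof in \cite{Lihn}, which is the only earlier one we know, is organized like that of Jiang and Naber \cite{JN} for manifolds with bounded Ricci curvature. The current is decomposed into regular balls and annular regions of bounded total $(n-2)$-content. A rectifiable Reifenberg theorem shows that the core of each annular region is Ahlfors regular. Jacobi fields and Morgan's classification of cones \cite{Morgan} then bound the curvature by the density drop along the core, and these bounds are added over a Whitney cover.

We keep Lihn's use of Jacobi fields and replace the rest by a computation with the heat equation, Theorem~\ref{thm:entropy}. The only results we quote are interior estimates for linear elliptic systems and the four classical facts stated in Section~\ref{subsec:classical}. In particular, we do not use the volume estimates of \cite{NV}. The one relevant here comes out of the same computation (Remark~\ref{rmk:minkowski}).

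\subsection{Sketch of the Proof}
Let $\mu$ be the measure $|A_M|^2|M|$ on $B_1$, truncated so that its total mass $\|\mu\|$ is finite. Let $\mu_r$ be, roughly, the part of $\mu$ where the regularity scale is below $r$, and let $u$ be the convolution of $\mu_r$ with the Gaussian of width $r$ on $\R^{n+m}$. Then $r^{m+2}u$ is an $(n-2)$-dimensional density ratio for $\mu_r$. We study
\[
\cF(r)=\int_{\R^{n+m}}\Big(\log(r^{m+2}u)+\frac{r^2}{2}|\nabla\log u|^2\Big)u\,dx .
\]
This quantity starts from zero, and at a scale comparable to $1$ it equals $\|\mu\|\log\|\mu\|+O(\|\mu\|)$. To bound $\|\mu\|$ it is therefore enough to show that $\cF$ increases by at most $C\|\mu\|$.

The derivative $r\cF'(r)$ has two parts. The first is due to diffusion. By Bochner's formula it is the integral against $u$ of
\[
m+2-\sum_{i=1}^{n+m}(1-\lambda_i)^2\ \leq\ 2(m+2)\lambda_{n-1}-S,\qquad S:=\sum_{i=1}^{n-2}(1-\lambda_i)^2 ,
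\]
where $\lambda_1\geq\lambda_2\geq\cdots$ are the normalized principal variances of $\mu_r$ near $x$ at scale $r$. A nonflat minimizer cannot be almost conical about points that spread in $n-1$ directions. Hence $\lambda_{n-1}$ is bounded by the local $\mu_r$-average of the density drop of $M$.

The second part is due to the mass added to $\mu_r$ at scale $r$. Up to a multiple of that mass, it is at most a small multiple of the integral against $u$ of the scale-invariant curvature $r^2|A_M|^2$ at nearby points of regularity scale about $r$. If $S$ is small, then $\mu_r$ spreads in $n-2$ directions, and Jacobi fields bound this curvature by the average density drop. If $S$ is not small, the term $-S$ above absorbs it. This is why no Ahlfors regularity is needed. What remains is the density drop integrated against $\mu$, and its total over all scales is at most $C\|\mu\|$ by monotonicity.

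Several ingredients are borrowed. The control of $A_M$ by $n-1$ Jacobi fields and the minimal surface equation is from \cite[\S3]{Lihn}. The bound on $\lambda_{n-1}$ is a form of the $L^2$ subspace approximation theorem of \cite{NV}, and Lemma~\ref{lem:asymmetry} is an $\eps$-regularity statement of the kind used in \cite{CN}. We prove the versions we need. The formulas for the derivatives of entropy and Fisher information along the heat flow, and their relation to conditional covariances, are standard; see \cite{Stam,Villani,WJ}. The functional $\cF$ resembles Perelman's entropy in the form given by Ni \cite{Ni}, with the relative sign of its two terms reversed. Entropy along the heat flow has been used to study the dimension of measures in \cite{GS}, and the concentration of measures satisfying a PDE in \cite{DGPR}. Our contribution is to use $\cF$, with the curvature as a source term, to carry out the sum over scales.

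\section{Preliminaries}

Throughout, $M$ is as in Theorem~\ref{thm:main}, $d=n+m$, balls are open, and $C$ denotes constants that depend only on $n,m,\Lambda$. We write $\pi_w$ and $\pi_w^\perp$ for the orthogonal projections onto $T_wM$ and its complement, and $\Theta_r(y)=|M|(B_r(y))/(\omega_nr^n)$. A \emph{minimizer} in an open set is an $n$-dimensional area-minimizing current $\modt$ with no boundary in that set.

\subsection{Density Drop, Regularity Scale}\label{subsec:classical}
We use the following classical facts. See \cite{Allard,Simon} for (F1) and (F4), and \cite{Fleming,Federer,DHMS} for the stationarity of minimizers, (F2) and (F3).
\begin{itemize}
\item[(F1)] (Monotonicity) A minimizer defines a stationary integral varifold of multiplicity one. If $B_r(z)$ lies in its domain and $0<s<r$, then
\[
\Theta_r(z)-\Theta_s(z)=\frac1{\omega_n}\int_{B_r(z)\setminus B_s(z)}\frac{|\pi_w^\perp(w-z)|^2}{|w-z|^{n+2}}\,d|M|(w).
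\]
\item[(F2)] (Compactness) A sequence of minimizers with locally uniformly bounded mass has a subsequence that converges, as currents $\modt$ and as varifolds, to a minimizer. In particular, a minimizer in $\R^d$ with bounded density ratios has a minimizing tangent cone at infinity, of density $\lim_{R\to\infty}\Theta_R(0)$.
\item[(F3)] A nonzero minimizing cone that is invariant under translation along an $(n-1)$-dimensional subspace is a plane of multiplicity one. (Its cross-section is a minimizing union of an even number of rays, and any two rays that are not opposite can be shortened by a chord.)
\item[(F4)] (Allard's theorem) There are $\eta,\gamma\in(0,1)$, depending only on $n,m$, such that the following holds for minimizers in $B_r(y)$. If $y$ is in the support and $\Theta_r(y)\leq1+\eta$, then in $B_{\gamma r}(y)$ the minimizer is the multiplicity one graph of a smooth function $\psi$ over an $n$-plane, with $r^{j-1}|\nabla^j\psi|\leq C(n,m,j)$ for all $j\geq1$.
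\end{itemize}

By (F1), $\Theta_r(x)\leq C$ for $x\in B_2$ and $r\leq 6$. Consequently
\begin{equation}\label{eq:growth}
|M|(B_1\cap B_r(x))\leq Cr^n\qquad\text{for all }x\in\R^d,\ r>0 .
\end{equation}
We measure the density drop at a point $z\in B_1$ and scale $r$ by
\[
W_r(z):=\int_{B_2}\frac{r\,|\pi_w^\perp(w-z)|^2}{(r+|w-z|)^{n+3}}\,d|M|(w).
\]
Fubini's theorem and (F1) give
\begin{equation}\label{eq:total-drop}
\int_0^\infty W_r(z)\,\frac{dr}{r}=\frac1{n+2}\int_{B_2}\frac{|\pi_w^\perp(w-z)|^2}{|w-z|^{n+2}}\,d|M|(w)\leq C .
\end{equation}

\begin{defn}[Regularity Scale]
For $y\in\spt M\cap B_1$ let
\[
\rho(y):=\sup\{r\in(0,1]:\Theta_r(y)\leq1+\eta\},\qquad \sup\emptyset:=0 .
\]
\end{defn}

For $r\in(0,1]$ we have $\rho(y)\geq r$ if and only if $\Theta_r(y)\leq1+\eta$, so $\rho$ is a Borel function. By (F4), $\rho$ is positive exactly at the regular points, and there
\begin{equation}\label{eq:crude}
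|A_M|(y)\leq C/\rho(y).
\end{equation}

\subsection{Effective Asymmetry}
Given $\eps\in(0,\frac12]$, $y\in\spt M\cap B_1$ and $0<r\leq\eps$, define for $v,z\in\R^d$
\begin{align*}
Q_{y,r}(v)&:=r^{-n}\int_{B_{r/\eps}(y)}|\pi_w^\perp v|^2\,d|M|(w),\\
D_{y,r}(z)&:=r^{-n-2}\int_{B_{r/\eps}(y)}|\pi_w^\perp(w-z)|^2\,d|M|(w).
\end{align*}
These measure how far $M$ is from being invariant under translation along $v$ and dilation about $z$.

\begin{lem}\label{lem:asymmetry}
There is $\eps=\eps(n,m,\Lambda)\in(0,\frac12]$ such that for all $y\in\spt M\cap B_1$ and $0<r\leq\eps$:
\begin{itemize}
\item[(i)] if $\rho(y)\leq r$, then $\sum_{i=1}^{n-1}Q_{y,r}(e_i)\geq\eps$ for all orthonormal $e_1,\dots,e_{n-1}\in\R^d$;
\item[(ii)] if $r/2\leq\rho(y)\leq r$, then $D_{y,r}(y)\geq\eps$.
\end{itemize}
\end{lem}

\begin{proof}
Otherwise one of the two assertions fails along a sequence $M_j,y_j,r_j$ with $r_j\leq\eps_j\to0$. Translate $y_j$ to $0$ and dilate by $1/r_j$. By (F1) and (F2), a subsequence converges to a minimizer $M_\infty$ in $\R^d$ whose density ratios at $0$ increase to a finite limit $\Theta_\infty$. Since $\rho(y_j)<2r_j\leq 1$, the rescaled currents have $\Theta_2(0)>1+\eta$. Hence $\Theta_\infty\geq1+\eta$. In each case we reach a contradiction by showing that $\Theta_\infty=1$.

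If (i) fails, varifold convergence gives orthonormal vectors $e_1,\dots,e_{n-1}$ tangent to $M_\infty$ almost everywhere. Testing stationarity with $\zeta e_i$ shows that $\int\partial_{e_i}\zeta\,d|M_\infty|=0$ for all $\zeta\in C_c^\infty(\R^d)$. So $M_\infty$ is invariant under translation along each $e_i$, and so is any tangent cone at infinity. By (F3), $\Theta_\infty=1$.

If (ii) fails, then $\pi_w^\perp w=0$ almost everywhere on $M_\infty$, so by (F1) all its density ratios at $0$ equal $\Theta_\infty$. The rescaled currents have $\Theta_{1/2}(0)\leq1+\eta$, and this passes to the limit. By (F4), $0$ is a regular point of $M_\infty$, so $\Theta_\infty=1$.
\end{proof}

We fix this $\eps$ for the rest of the paper.

\subsection{Entropy of the Curvature Measure}\label{subsec:entropy}
Let $0<s<\eps/2$ and set
\[
K:=\{y\in\spt M\cap B_1:\ s\leq\rho(y)\leq\eps/2\},\qquad \mu:=|A_M|^2\,|M|\mres K .
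\]
The total mass $\|\mu\|$ is finite by \eqref{eq:crude}. We want to bound it independently of $s$, so we assume $\mu\neq0$. No constant $C$ below depends on $s$.

Fix a smooth nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$, and put $\mu_r:=\chi(r/\rho)\,\mu$. A dot will denote $r\partial_r$. Then $\mu_\eps=\mu$, the measure $\mu_r$ is concentrated on $K_r:=K\cap\{\rho\leq r\}$, and
\begin{equation}\label{eq:source}
0\leq\dot\mu_r=\frac r\rho\,\chi'\Big(\frac r\rho\Big)\mu\leq C\,\mu\mres\{r/2\leq\rho\leq r\}.
\end{equation}
The function $r\mapsto\|\mu_r\|$ is smooth and nondecreasing. Let $r_0\in[s,\eps)$ be its largest zero.

\begin{defn}[Entropy]
Let $G_r(x)=(2\pi r^2)^{-d/2}e^{-|x|^2/2r^2}$. For $r>r_0$ set $u=u_r:=G_r*\mu_r$, $\phi:=\log u$, and
\[
\cF(r):=\int_{\R^d}\Big(\log(r^{m+2}u)+\frac{r^2}{2}|\nabla\phi|^2\Big)u\,dx .
\]
\end{defn}

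To each $x\in\R^d$ we attach a probability measure $\nu_x$, together with its mean and normalized covariance:
\begin{gather*}
d\nu_x(z):=\frac{G_r(x-z)}{u(x)}\,d\mu_r(z),\qquad \bar z(x):=\int z\,d\nu_x(z),\\
\Sigma(x):=r^{-2}\int(z-\bar z(x))\otimes(z-\bar z(x))\,d\nu_x(z).
\end{gather*}
Let $\lambda_1(x)\geq\dots\geq\lambda_d(x)\geq0$ be the eigenvalues of $\Sigma(x)$. Differentiating under the integral sign gives
\begin{equation}\label{eq:hessian}
r^2\nabla\phi(x)=\bar z(x)-x,\qquad r^2\nabla^2\phi(x)=\Sigma(x)-\mathrm{Id}.
\end{equation}

\begin{lem}\label{lem:size}
For $r_0<r\leq\eps$ we have $\big|\cF(r)-\|\mu_r\|\log\|\mu_r\|\big|\leq Cr^{-2}\|\mu_r\|$.
\end{lem}

\begin{proof}
Since $\mu_r$ is concentrated in $B_1$,
\[
e^{-(1+|x|)^2/2r^2}\leq\frac{(2\pi r^2)^{d/2}u(x)}{\|\mu_r\|}\leq1,\qquad r^2|\nabla\phi(x)|\leq1+|x| .
\]
So the bracket in the definition of $\cF$ differs from $\log\|\mu_r\|$ by at most $Cr^{-2}(1+|x|)^2$. Now use $\int u=\|\mu_r\|$ and $\int(1+|x|)^2u\leq C\|\mu_r\|$.
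\end{proof}

\section{Entropy Growth Estimate}

Our main estimate says that $\cF$ can grow only through the density drop of $M$ and the addition of new mass, and that the growth is linear in both.

\begin{thm}\label{thm:entropy}
For $r_0<r\leq\eps$,
\begin{equation}
\dot\cF(r)\leq C\int W_r\,d\mu+C\|\dot\mu_r\| .
\end{equation}
\end{thm}

The geometric part of the proof is Proposition~\ref{prop:pointwise}, which rests on the Jacobi field estimate of Lemma~\ref{lem:jacobi}. Lemma~\ref{lem:formula} computes $\dot\cF$. We combine the two in Section~\ref{subsec:proof}.

\subsection{Jacobi Fields}

\begin{lem}\label{lem:jacobi}
Let $y\in\spt M\cap B_1$ and $0<r\leq2\rho(y)$. For all $v\in\R^d$ and $a\in\R$,
\[
|\pi_y^\perp v|^2+r^2|A_M(\cdot,\pi_yv)|^2(y)\leq Cr^{-n}\int_{B_r(y)}\big|\pi_w^\perp\big(v+a(w-y)\big)\big|^2\,d|M|(w).
\]
\end{lem}

\begin{proof}
Let $X(w)=v+a(w-y)$ and $Z(w)=\pi_w^\perp X(w)$. The flow of $X$ consists of translations or dilations, which preserve minimality. So on the regular set $Z$ solves the Jacobi equation
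\[
\Delta^\perp Z+\sum_{i,j}\langle A_{ij},Z\rangle A_{ij}=0,
\]
where $A_{ij}$ are the components of $A_M$ in an orthonormal frame. By (F4) at radius $r/2$, in $B_{\gamma r/2}(y)$ this is a linear elliptic system on a graph, with scale-invariant bounds on the coefficients and their derivatives. Interior estimates give
\[
|Z|^2(y)+r^2|\nabla^\perp Z|^2(y)\leq Cr^{-n}\int_{B_r(y)}|Z|^2\,d|M| .
\]
For a tangent vector $Y$, the derivative $\partial_YX=aY$ has no normal part, which means that $\nabla_Y^\perp Z=-A_M(Y,\pi_wX)$. Since $X(y)=v$, the lemma follows.
\end{proof}

\subsection{Pointwise Curvature Estimate}
The next statement holds for an arbitrary distribution $\nu$ of centers of dilation. When $n=2$, sums and spans over $1\leq i\leq n-2$ are zero.

\begin{prop}\label{prop:pointwise}
Let $y\in\spt M\cap B_1$ and $0<r\leq\eps$. Let $\nu$ be a compactly supported probability measure on $\R^d$ with mean $\bar z$. Let $\lambda_1\geq\dots\geq\lambda_d$ be the eigenvalues of $r^{-2}$ times its covariance matrix, and put $S=\sum_{i=1}^{n-2}(1-\lambda_i)^2$.
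\begin{itemize}
\item[(i)] If $\rho(y)\leq r$, then $\lambda_{n-1}\leq C\int D_{y,r}\,d\nu$.
\item[(ii)] If $r/2\leq\rho(y)\leq r$, then
\[
r^2|A_M|^2(y)\leq C\Big(1+\frac{|\bar z-y|^2}{r^2}\Big)\Big(\int D_{y,r}\,d\nu+S\Big).
\]
\end{itemize}
\end{prop}

\begin{proof}
Translate and dilate so that $y=0$ and $r=1$, and drop the subscripts on $Q$ and $D$. Let $e_1,\dots,e_d$ be orthonormal eigenvectors corresponding to $\lambda_1,\dots,\lambda_d$. Expanding the square about $\bar z$ gives
\begin{equation}\label{eq:variance}
I:=\int D\,d\nu=D(\bar z)+\sum_{i=1}^d\lambda_iQ(e_i).
\end{equation}
By Lemma~\ref{lem:asymmetry}(i), the right side is at least $\eps\lambda_{n-1}$. This proves (i).

For (ii), put $\delta:=(1+|\bar z|^2)I$. We have $|A_M|(0)\leq C$ by \eqref{eq:crude}. We may therefore assume that $S\leq\frac14$ and that $\delta$ is below a small constant depending on $n,m,\Lambda$, and it suffices to show $|A_M|^2(0)\leq C\delta$.

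Since $\lambda_i\geq\frac12$ for $i\leq n-2$, \eqref{eq:variance} gives $\sum_{i\leq n-2}Q(e_i)\leq2I\leq 2\delta$. Let $h$ be the component of $\bar z$ orthogonal to $\Span\{e_1,\dots,e_{n-2}\}$. Then
\[
D(h)\leq2D(\bar z)+2Q(\bar z-h)\leq2I+4|\bar z|^2I\leq4\delta .
\]
By Lemma~\ref{lem:asymmetry}(ii),
\[
\eps\leq D(0)\leq2D(h)+2Q(h)\leq8\delta+C|h|^2,
\]
so $|h|\geq1/C$ when $\delta\leq\eps/16$.

Apply Lemma~\ref{lem:jacobi} to the constant fields $e_1,\dots,e_{n-2}$ and to the field $w\mapsto(h-w)/|h|$. In each case the right side is at most $C\delta$. The values of these fields at $0$ are an orthonormal basis of an $(n-1)$-dimensional space $V$, so
\[
|\pi_0^\perp v|^2+|A_M(\cdot,\pi_0v)|^2(0)\leq C\delta|v|^2\qquad\text{for all }v\in V.
\]
As $\delta$ is small, $|\pi_0v|\geq|v|/2$ on $V$. Hence $H=\pi_0V$ is a hyperplane in $T_0M$, and $|A_M(\cdot,Y)|^2\leq C\delta$ for every unit vector $Y\in H$. Complete an orthonormal basis $Y_1,\dots,Y_{n-1}$ of $H$ to one of $T_0M$ by a vector $Y_n$. By symmetry we have bounded every component of $A_M(0)$ except $A_M(Y_n,Y_n)$. By minimality this one equals $-\sum_{i<n}A_M(Y_i,Y_i)$. Thus $|A_M|^2(0)\leq C\delta$.
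\end{proof}

\subsection{Entropy Formula}
We return to the notation of Section~\ref{subsec:entropy}.

\begin{lem}\label{lem:formula}
For $r>r_0$,
\begin{equation}\label{eq:formula}
\begin{aligned}
\dot\cF={}&\int\Big(m+2-\sum_{i=1}^d(1-\lambda_i)^2\Big)u\,dx+\frac d2\|\dot\mu_r\|\\
&+\iint\Big[1+\log\Big(r^{m+2}u(x)\,e^{-|\bar z(x)-y|^2/2r^2}\Big)\Big]G_r(x-y)\,dx\,d\dot\mu_r(y).
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
The measure $\mu_r$ is nonzero and has bounded support. Hence, locally uniformly in $r>r_0$, the functions $u,\dot u$ and their $x$-derivatives have Gaussian decay, while $\phi$ and its $x$-derivatives grow at most quadratically. This justifies the differentiations and integrations by parts below. We have
\begin{equation}\label{eq:first-variation}
\dot\cF=\int\big(m+2+r^2|\nabla\phi|^2\big)u\,dx+\cL[\dot u],
\end{equation}
where $\cL$ is the linear functional
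\[
\cL[f]:=\int\Big[\Big(1+\log(r^{m+2}u)-\frac{r^2}2|\nabla\phi|^2\Big)f+r^2\nabla\phi\cdot\nabla f\Big]dx .
\]
Since $\dot G_r=r^2\Delta G_r$, we also have $\dot u=r^2\Delta u+G_r*\dot\mu_r$.

For the first summand, integrate by parts and use $\nabla u=u\nabla\phi$ and Bochner's formula:
\begin{align*}
\cL[r^2\Delta u]&=-r^2\int|\nabla\phi|^2u\,dx-r^4\int\Big(\frac12\Delta|\nabla\phi|^2-\nabla\phi\cdot\nabla\Delta\phi\Big)u\,dx\\
&=-r^2\int|\nabla\phi|^2u\,dx-\int|r^2\nabla^2\phi|^2u\,dx .
\end{align*}
By \eqref{eq:hessian}, $|r^2\nabla^2\phi|^2=\sum_i(1-\lambda_i)^2$. Together with the integral in \eqref{eq:first-variation}, this gives the first term of \eqref{eq:formula}.

For the second summand, take $f=G_r(\cdot-y)$, so that $r^2\nabla f=(y-x)f$. By \eqref{eq:hessian},
\begin{align*}
r^2\nabla\phi\cdot\nabla f-\frac{r^2}2|\nabla\phi|^2f
&=\frac{2(\bar z-x)\cdot(y-x)-|\bar z-x|^2}{2r^2}\,f\\
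&=\frac{|x-y|^2-|\bar z-y|^2}{2r^2}\,f .
\end{align*}
Since $\int|x-y|^2f\,dx=r^2d$, integrating $\cL[f]$ against $d\dot\mu_r(y)$ gives the other two terms.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:entropy}}\label{subsec:proof}

\begin{proof}
Fix $r\in(r_0,\eps]$. To handle the tails of the Gaussian, set $p(v):=(1+|v|/r)^{n+3}$. Define
\[
E(x):=\int p(x-z)^2\,W_r(z)\,d\nu_x(z),\qquad S(x):=\sum_{i=1}^{n-2}(1-\lambda_i(x))^2 .
\]
Because $\int p^2G_r\,dx\leq C$,
\begin{equation}\label{eq:E}
\int Eu\,dx=\iint p(x-z)^2G_r(x-z)W_r(z)\,dx\,d\mu_r(z)\leq C\int W_r\,d\mu .
\end{equation}
Let $y,z\in K_r$ and $x\in\R^d$. Every $w\in B_{r/\eps}(y)$ lies in $B_2$ and satisfies $p(w-z)\leq Cp(x-y)p(x-z)$. Comparing the definitions of $D_{y,r}$ and $W_r$, we get
\begin{equation}\label{eq:DW}
D_{y,r}(z)\leq Cp(x-y)\,p(x-z)\,W_r(z).
\end{equation}

\emph{The diffusion term.} Proposition~\ref{prop:pointwise}(i) with $\nu=\nu_x$, together with \eqref{eq:DW}, gives
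\[
\lambda_{n-1}(x)\leq C\inf_{y\in K_r}p(x-y)\int p(x-z)W_r(z)\,d\nu_x(z)\leq CE(x).
\]
The last step holds because $\nu_x$ is concentrated on $K_r$. There are exactly $m+2$ indices $i\geq n-1$, and for each of them $(1-\lambda_i)^2\geq1-2\lambda_{n-1}$. Therefore
\begin{equation}\label{eq:diffusion}
\int\Big(m+2-\sum_{i=1}^d(1-\lambda_i)^2\Big)u\,dx\leq\int(CE-S)\,u\,dx .
\end{equation}

\emph{The source term.} Let $y\in K$ satisfy $r/2\leq\rho(y)\leq r$. Proposition~\ref{prop:pointwise}(ii) with $\nu=\nu_x$, together with \eqref{eq:DW} and the bound $(1+t)e^{-t/2}\leq2$ for $t\geq0$, gives
\[
r^2|A_M|^2(y)\,e^{-|\bar z(x)-y|^2/2r^2}\leq Cp(x-y)\big(E(x)+S(x)\big).
\]
By \eqref{eq:source}, it follows that
\begin{align*}
g(x)&:=r^{m+2}\int e^{-|\bar z(x)-y|^2/2r^2}G_r(x-y)\,d\dot\mu_r(y)\\
&\leq C\big(E(x)+S(x)\big)\,r^{-n}\int_{B_1}p(x-y)\,e^{-|x-y|^2/2r^2}\,d|M|(y).
\end{align*}
By \eqref{eq:growth} the last integral is at most $Cr^n$. So $g\leq C_1(E+S)$ for some $C_1=C_1(n,m,\Lambda)\geq1$. Now apply the inequality $1+\log t\leq t/C_1+\log C_1$ to the double integral in \eqref{eq:formula}. This bounds it by
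\begin{equation}\label{eq:source-bound}
\frac1{C_1}\int gu\,dx+\|\dot\mu_r\|\log C_1\leq\int(E+S)\,u\,dx+C\|\dot\mu_r\| .
\end{equation}

When we insert \eqref{eq:diffusion} and \eqref{eq:source-bound} into \eqref{eq:formula}, the terms containing $S$ cancel. We are left with $\dot\cF\leq C\int Eu\,dx+C\|\dot\mu_r\|$, and \eqref{eq:E} completes the proof.
\end{proof}

\section{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $s$ and $\mu\neq0$ be as in Section~\ref{subsec:entropy}. Since $r_0>0$ and $\|\mu_r\|\to0$ as $r\downarrow r_0$, Lemma~\ref{lem:size} shows that $\cF(r)\to0$ as $r\downarrow r_0$. Integrate Theorem~\ref{thm:entropy} over $(r_0,\eps]$ against $dr/r$. By \eqref{eq:total-drop},
\[
\cF(\eps)\leq C\int\!\!\int_0^\infty W_r(z)\,\frac{dr}r\,d\mu(z)+C\|\mu\|\leq C\|\mu\| .
\]
Lemma~\ref{lem:size} at $r=\eps$ now gives $\|\mu\|\log\|\mu\|\leq C\|\mu\|$, that is, $\|\mu\|\leq e^C$. This bound is independent of $s$, and it also holds if $\mu=0$. Letting $s\downarrow0$, we obtain
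\[
\int_{B_1\cap\{0<\rho\leq\eps/2\}}|A_M|^2\,d|M|\leq C .
\]
On $\{\rho>\eps/2\}$ we have $|A_M|\leq C$ by \eqref{eq:crude}, so this set contributes at most $C\Lambda$. The set $\{\rho=0\}$ consists of singular points, where $A_M=0$ by definition.
\end{proof}

\begin{rmk}\label{rmk:minkowski}
Without the source term, the argument recovers the Minkowski bound that follows from \cite{NV} in this setting. Let $0<s\leq\eps$, and let $y_1,\dots,y_J\in\spt M\cap B_1$ be points at mutual distance at least $s$ with $\rho(y_j)\leq s$. Singular points are allowed. For $s\leq r\leq\eps$ take instead $\mu_r=\mu=s^{n-2}\sum_j\delta_{y_j}$ and $K_r=\{y_1,\dots,y_J\}$. Then $\dot\mu_r=0$, and \eqref{eq:formula}, \eqref{eq:diffusion}, \eqref{eq:E} and \eqref{eq:total-drop} give $\cF(\eps)\leq\cF(s)+C\|\mu\|$. At $r=s$ we have $s^{m+2}u\leq C$ because the points are separated, and $s^2\int|\nabla\phi|^2u\leq d\,\|\mu\|$ by \eqref{eq:hessian} and Jensen's inequality. Thus $\cF(s)\leq C\|\mu\|$, and Lemma~\ref{lem:size} yields $Js^{n-2}=\|\mu\|\leq C$.
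\end{rmk}

\begin{thebibliography}{DGPR26}

\bibitem[All72]{Allard}
W.~K. Allard, \emph{On the first variation of a varifold}, Ann. of Math. (2) \textbf{95} (1972), 417--491.

\bibitem[CN13]{CN}
J.~Cheeger and A.~Naber, \emph{Quantitative stratification and the regularity of harmonic maps and minimal currents}, Comm. Pure Appl. Math. \textbf{66} (2013), 965--990.

\bibitem[DGPR26]{DGPR}
G.~De~Philippis, L.~Gennaioli, A.~Pigati and F.~Rindler, \emph{Scale-invariant bounds on thin sets for measures satisfying a first-order PDE and the anisotropic Michael--Simon inequality}, arXiv:2609.34573.

\bibitem[DHMS20]{DHMS}
C.~De~Lellis, J.~Hirsch, A.~Marchese and S.~Stuvard, \emph{Regularity of area minimizing currents mod $p$}, Geom. Funct. Anal. \textbf{30} (2020), 1224--1336.

\bibitem[Fed70]{Federer}
H.~Federer, \emph{The singular sets of area minimizing rectifiable currents with codimension one and of area minimizing flat chains modulo two with arbitrary codimension}, Bull. Amer. Math. Soc. \textbf{76} (1970), 767--771.

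\bibitem[Fle66]{Fleming}
W.~H. Fleming, \emph{Flat chains over a finite coefficient group}, Trans. Amer. Math. Soc. \textbf{121} (1966), 160--186.

\bibitem[GS07]{GS}
A.~Guionnet and D.~Shlyakhtenko, \emph{On classical analogues of free entropy dimension}, J. Funct. Anal. \textbf{251} (2007), 738--771.

\bibitem[JN21]{JN}
W.~Jiang and A.~Naber, \emph{$L^2$ curvature bounds on manifolds with bounded Ricci curvature}, Ann. of Math. (2) \textbf{193} (2021), 107--222.

\bibitem[Lih26]{Lihn}
Z.~Lihn, \emph{$L^2$ curvature bounds for area-minimizing currents mod(2)}, arXiv:2609.26592.

\bibitem[Liu20]{Liu}
Z.~Liu, \emph{Weak counterexamples to $L^2$ curvature estimates for minimizing surfaces}, arXiv:2007.07450.

\bibitem[Mor82]{Morgan}
F.~Morgan, \emph{On the singular structure of two-dimensional area minimizing surfaces in $\R^n$}, Math. Ann. \textbf{261} (1982), 101--110.

\bibitem[Ni04]{Ni}
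L.~Ni, \emph{The entropy formula for linear heat equation}, J. Geom. Anal. \textbf{14} (2004), 87--100.

\bibitem[NV20]{NV}
A.~Naber and D.~Valtorta, \emph{The singular structure and regularity of stationary varifolds}, J. Eur. Math. Soc. \textbf{22} (2020), 3305--3382.

\bibitem[Sim83]{Simon}
L.~Simon, \emph{Lectures on geometric measure theory}, Proc. Centre Math. Anal. Austral. Nat. Univ. \textbf{3}, Canberra, 1983.

\bibitem[SSY75]{SSY}
R.~Schoen, L.~Simon and S.-T. Yau, \emph{Curvature estimates for minimal hypersurfaces}, Acta Math. \textbf{134} (1975), 275--288.

\bibitem[Sta59]{Stam}
A.~J. Stam, \emph{Some inequalities satisfied by the quantities of information of Fisher and Shannon}, Information and Control \textbf{2} (1959), 101--112.

\bibitem[Vil00]{Villani}
C.~Villani, \emph{A short proof of the ``concavity of entropy power''}, IEEE Trans. Inform. Theory \textbf{46} (2000), 1695--1696.

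\bibitem[WJ18]{WJ}
A.~Wibisono and V.~Jog, \emph{Convexity of mutual information along the heat flow}, arXiv:1801.06968.

\end{thebibliography}

\end{document}
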